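\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{define}[thm]{Definition}
\newtheorem*{constantagain}{Theorem~\ref{thm:constant}}
\newtheorem*{samplingagain}{Theorem~\ref{thm:sampling}}
\newtheorem*{tradeoffagain}{Theorem~\ref{thm:tradeoff}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\SGdim}{SG\text{-}dim}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Explicit graphs of small Sylvester--Gallai dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sylvester--Gallai dimension of a graph is the largest dimension spanned by distinct real points, one for each vertex, such that the line through the ends of every edge contains a third point. Dvir showed that a random graph with $O(n^{3/2})$ edges has dimension at most $2$, and asked for an explicit graph of this size and constant dimension. The explicit graphs known to have constant dimension all had $\Omega(n^2)$ edges. We construct, in deterministic polynomial time, graphs of constant dimension with $O(n^{2-c})$ edges, where $c>0$ is an absolute constant. The construction uses two-source non-malleable extractors. We also match Dvir's bound for random graphs of every degree, up to polylogarithmic factors. In particular, we obtain explicit graphs with $n^{3/2}\log^{O(1)}n$ edges and dimension at most $\log_2 n+2$.
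\end{abstract}

\section{Introduction}\label{sec:intro}

A line through two points of a finite set $P\subset\R^d$ is \emph{special} if it meets $P$ in a third point, and \emph{ordinary} if it does not. By the Sylvester--Gallai theorem, a set with no ordinary line is collinear. The hypothesis of this theorem involves every pair of points. Dvir~\cite{Dvir} asked what remains true when only a fixed list of pairs is examined, and introduced the following parameter.

\begin{define}[Sylvester--Gallai dimension~\cite{Dvir}]
Place the $n\geq3$ vertices of a graph $G$ at distinct points of some $\R^d$, and let $P$ be the resulting set. We call $P$ a \emph{realization} of $G$ if the two ends of each edge span a special line. Any point of $P$ may serve as the third point. The maximum affine dimension of a realization is denoted by $\SGdim(G)$.
\end{define}

A graph with $\SGdim(G)\leq C$ is thus a list of pairs that contains an ordinary pair of every $n$-point set of dimension greater than $C$, however the points are labeled. A set without too many points on one plane has quadratically many ordinary lines~\cite{deZeeuw,KroekerLund}, but this does not say where to look for them. Two upper bounds on $\SGdim$ are known. The first is the robust Sylvester--Gallai theorem of~\cite{BDWY,DSW}, in the form given in~\cite{Dvir}.

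\begin{thm}[Minimum degree bound~\cite{DSW}]\label{thm:dsw}
If every vertex of an $n$-vertex graph $G$ has degree at least $D\geq1$, then $\SGdim(G)\leq 12n/D$.
\end{thm}

The second is Dvir's theorem on random graphs~\cite{Dvir}. Join each vertex to $D$ others chosen at random, where $D$ is at least a large multiple of $\log n$. (We write $\log$ for $\log_2$.) With high probability the dimension of the resulting graph is at most
\begin{equation}\label{eq:random}
\max\left\{2,\ \left\lceil O\left(\frac{n\log n}{D^2\log(D/\log n)}\right)\right\rceil\right\}.
\end{equation}
In particular, $O(n^{3/2})$ edges suffice for dimension $2$. The proof is a union bound over $\exp(O(n\log n))$ collinearity patterns. Dvir asked for an explicit graph with this many edges and constant dimension. Here a graph is \emph{explicit} if a deterministic algorithm outputs it in time polynomial in $n$. To our knowledge, nothing beyond Theorem~\ref{thm:dsw} was known for explicit graphs. That theorem needs $\Omega(n^2)$ edges to give constant dimension, and with $O(n^{3/2})$ edges it gives only $O(\sqrt n)$.

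\subsection{Our results}

Our main result is an explicit Sylvester--Gallai theorem that examines a polynomially small fraction of the pairs.

\begin{thm}[Constant dimension]\label{thm:constant}
There are absolute constants $c,C>0$ such that, for every $n\geq3$, there is an explicit $n$-vertex graph $G$ with $O(n^{2-c})$ edges and
\[
\SGdim(G)\leq C.
\]
\end{thm}

The constants $c$ and $C$ depend on unspecified constants in an extractor of Li~\cite{Li}, and we do not estimate them. The main step in the proof is a robust statement. It provides a single sparse graph in which almost every edge is ordinary, for every point set that is spread out in high dimension.

\begin{thm}[Sampling ordinary lines]\label{thm:sampling}
There are a constant $\beta>0$ and explicit $n$-vertex graphs $\Gamma_n$ with $\Theta(n^{2-\beta})$ edges that have the following property. For every $\eta>0$ there is a $k$ such that, for all large $n$, if the vertices are placed at distinct points with at most $n^\beta$ on any flat of dimension at most $k$, then at most an $\eta$ fraction of the edges of $\Gamma_n$ span special lines.
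\end{thm}

Our last result, which has a simpler proof, derandomizes~\eqref{eq:random} for all degrees at the cost of polylogarithmic factors.

\begin{thm}[All degrees]\label{thm:tradeoff}
For all integers $n\geq3$ and $1\leq D\leq n$, there is an explicit $n$-vertex graph $G$ with $nD\log^{O(1)}n$ edges and
\[
\SGdim(G)\leq \log n+1+72\left\lceil\frac{n}{D^2}\right\rceil .
\]
If $D\geq\sqrt n$, then $\SGdim(G)\leq\log n+2$.
\end{thm}

Taking $D$ slightly below $\sqrt n$ gives explicit graphs with $O(n^{3/2})$ edges and polylogarithmic dimension. We do not settle Dvir's question in full. Theorem~\ref{thm:constant} reaches constant dimension with more than $n^{3/2}$ edges, while Theorem~\ref{thm:tradeoff} reaches $n^{3/2}$ edges with a dimension that grows slowly. Achieving both at once remains open.

\subsection{Proof overview}

We begin with an example that suggests what kind of graph to use. Put the vertices at the points of a box in $\Z^d$, let $T$ be a random set of further points, and consider the pairs whose midpoint lies in $T$. These pairs span special lines, and over large vertex sets they are spread much like the edges of a random graph. What distinguishes them is symmetry: the map $(x,y)\mapsto(x+h,y-h)$ preserves midpoints. (The related problem of counting distinct sums along the edges of a graph is studied in~\cite{AABL,ABZZ}.) Since the labeling of the points is arbitrary, we want a graph that is uncorrelated with its image under \emph{every} map $(x,y)\mapsto(f(x),g(y))$ in which $f$ and $g$ have no fixed points. This is what a two-source non-malleable extractor provides. Goldreich and Wigderson~\cite{GW} used such extractors in the same way to build robustly asymmetric graphs.

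A general point set has no group of translations, so the maps $f$ and $g$ must come from somewhere else. Suppose that all edges of the graph are special. There are many more edges than third points, so an unexpectedly large number of pairs of edges $xy$, $x'y'$ span lines that meet. In that case the four points are coplanar, and the lines $xx'$ and $yy'$ also meet, at some point $z$. We group the pairs of edges according to $z$. Within one group, $x'$ is a point on the line $zx$ and $y'$ is a point on the line $zy$. If lines carry few points, then $x'$ is essentially a function of $x$, and $y'$ is essentially a function of $y$. Non-malleability now shows that each large group has the expected size.

This is useful only if there are not too many small groups. We show that $L$ lines with few on any flat of bounded dimension have close to $L$ intersection points, rather than $L^2$. The proof uses the partition-and-induct scheme of Solymosi and Tao~\cite{SolymosiTao} and Guth~\cite{Guth}, which builds on~\cite{GK}. In high dimension, hyperplanes can take the place of polynomials, so the only obstruction is a flat. Bounds of a similar nature for rich lines appear in~\cite{DvirGopi,HS}. We conclude that the graph sees the same density of collinear triples as the complete graph. That density is small by Theorem~\ref{thm:dsw} and the Guth--Katz incidence bound, and Theorem~\ref{thm:sampling} follows.

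It remains to treat point sets with many points on a flat $F$ of small dimension. Borrowing a word from the book constructions of~\cite{Dvir}, we call the fibers of the projection from $F$ \emph{pages}. A point with many neighbors in $F$ lies in a large page. If the graph has an edge between any two large vertex sets, then the large pages project to a set with no ordinary line, and so they are collinear. Projection is combined with the Sylvester--Gallai theorem in a similar way in~\cite{deZeeuw}. This proves Theorem~\ref{thm:constant}.

For Theorem~\ref{thm:tradeoff} we create the flat $F$ ourselves, by joining $D$ vertices to all the others. A doubling argument, familiar from lower bounds for two-query locally decodable codes~\cite{GKST,DvirShpilka}, shows that these vertices span at most $\log n$ dimensions.

\subsection{Paper organization}

The geometric lemmas are collected in Section~\ref{sec:geometry}. We prove Theorems~\ref{thm:sampling} and~\ref{thm:constant} in Section~\ref{sec:constant}, and Theorem~\ref{thm:tradeoff} in Section~\ref{sec:tradeoff}.

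\section{Geometric lemmas}\label{sec:geometry}

We regard $\R^d$ as part of real projective space, so that any two coplanar lines meet. A \emph{flat} is a projective subspace, and $\dim P$ is the dimension of the flat spanned by $P$. For $P\subset\R^d$ this equals the affine dimension. The empty flat has dimension $-1$. A \emph{secant} of $P$ is a line containing at least two of its points. We identify the vertices of a graph with the points at which they are placed.

\subsection{Intersections of lines in high dimension}

An \emph{intersection point} of a finite set $\cL$ of lines is a point lying on at least two of them. Let $I(\cL)$ be the number of pairs $(z,\lambda)$ in which $z$ is an intersection point, $\lambda\in\cL$ and $z\in\lambda$.

We use the discrete ham sandwich theorem~\cite[Section~3.1]{Matousek}. It says that for any $k$ finite weighted point sets in $\R^k$ there is a hyperplane such that each of its open sides carries at most half the weight of each set.

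\begin{lem}[Few intersections]\label{lem:intersections}
For every $\eps>0$ there are $k$ and $A$ with the following property. If $\cL$ is a set of $L$ lines and every flat of dimension at most $k$ contains at most $s$ of them, where $s\geq1$, then
\[
I(\cL)\leq A\,s\,L^{1+\eps}.
\]
\end{lem}

\begin{proof}
Choose an integer $j$ so large that $\theta=4(j+1)2^{-j}$ satisfies
\begin{equation}\label{eq:theta}
\theta<1\qquad\text{and}\qquad 2^{j+2}\theta^{1+\eps}\leq1.
\end{equation}
Put $k=2^{j-1}$ and $A=4j$. Pass to an affine chart containing all the intersection points, and apply a generic affine map to $\R^k$. This keeps the lines distinct and the intersection points distinct, so it does not decrease $I(\cL)$. It sends the span of a subfamily of $\cL$ into a hyperplane only if that span has dimension less than $k$. It is therefore enough to prove the bound for lines in $\R^k$ with at most $s$ in any hyperplane. We do this by induction on $L$, the case $L\leq1$ being trivial.

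Give each intersection point a weight equal to the number of lines through it. The total weight is $I=I(\cL)$. Choose hyperplanes $H_1,\dots,H_j$ in turn, letting $H_i$ bisect the weight in each of the at most $2^{i-1}\leq k$ open cells cut out by the earlier ones. In the end there are at most $2^j$ open cells, and each has weight at most $I/2^j$. Every line meets at most $j+1$ cells.

Consider the weight lying on $H_i$. A line not contained in $H_i$ contributes at most $1$ to it. At most $s$ lines are contained in $H_i$, and each contributes at most $L$. Hence the hyperplanes together carry weight at most $2jsL$. If $I\leq4jsL$ we are done, so assume that $I>4jsL$. The cells then carry weight more than $I/2$.

At most $(j+1)/\theta=2^{j-2}$ cells are met by more than $\theta L$ lines, and these cells carry weight at most $I/4$. So there is a cell of weight at least $I/2^{j+2}$ that is met by a family $\cL'$ of at most $\theta L$ lines. Every line of $\cL$ through a point of this cell belongs to $\cL'$. By the induction hypothesis and~\eqref{eq:theta},
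\[
I\leq2^{j+2}I(\cL')\leq 2^{j+2}As(\theta L)^{1+\eps}\leq AsL^{1+\eps}.\qedhere
\]
\end{proof}

\subsection{Collinear triples}

Let $T(P)$ be the number of ordered triples of distinct collinear points of $P$. Theorem~\ref{thm:dsw} controls the triples on lines with few points. For the other lines we use the following theorem of Guth and Katz, as stated in~\cite[Theorem~1]{SharirSolomon}.

\begin{thm}[Incidences in $\R^3$~\cite{GK}]\label{thm:gk}
Given $n$ points and $L$ lines in $\R^3$, with at most $s$ of the lines in any plane, the number of incidences between them is
\[
O\bigl(n^{1/2}L^{3/4}+n^{2/3}L^{1/3}s^{1/3}+n+L\bigr).
\]
\end{thm}

\begin{lem}[Few collinear triples]\label{lem:triples}
For every $\eta>0$ there is a $k$ such that the following holds for all large $n$. If $P$ has $n$ points and every flat of dimension at most $k$ contains at most $n^{1/3}$ of them, then $T(P)\leq\eta n^2$.
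\end{lem}

\begin{proof}
We will take $k\geq2$. Let $L_r$ be the number of lines containing at least $r$ points of $P$. A generic projection to $\R^3$ creates no new collinear triples or coplanar quadruples, so afterwards each plane contains at most $n^{2/3}$ secants. For $r$ larger than an absolute constant, Theorem~\ref{thm:gk} gives
\[
rL_r=O\bigl(n^{1/2}L_r^{3/4}+n^{8/9}L_r^{1/3}+n\bigr),
\qquad\text{so}\qquad
L_r=O\left(\frac{n^2}{r^4}+\frac{n^{4/3}}{r^{3/2}}+\frac nr\right).
\]
No line has more than $n^{1/3}$ points. Summing $(2r)^3L_r$ over $r=r_0,2r_0,4r_0,\dots$ up to $n^{1/3}$, we find that the lines with at least $r_0$ points contribute $O(n^2/r_0+n^{11/6})$ to $T(P)$. Fix $r_0=r_0(\eta)$ so that this is at most $\eta n^2/2$ for large $n$.

Suppose that the remaining lines contribute more than $\eta n^2/2$. They then carry a family of more than $\eta n^2/12$ unordered collinear triples. As long as some point lies in at most $\eta n/12$ triples of the family, delete that point and its triples. This process cannot delete all the triples, so it stops at a nonempty set $P'$. Each point of $P'$ lies in more than $\eta n/12$ surviving triples, and each pair lies in fewer than $r_0$. Thus $P'$ realizes a graph of minimum degree at least $\eta n/(12r_0)$, and Theorem~\ref{thm:dsw} gives $\dim P'\leq144r_0/\eta$. But $|P'|\geq\eta n/(12r_0)>n^{1/3}$ for large $n$. This is a contradiction once $k\geq144r_0/\eta$.
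\end{proof}

\subsection{Pages over a flat}

Let $F$ be a flat. The \emph{page} over $F$ of a point $x\in P\setminus F$ is the set of points of $P\setminus F$ that lie in the span of $F$ and $x$. Projection from $F$ sends each page to a single point, and different pages to different points. We denote the image by $P/F$. If $F$ is spanned by points of $P$, then
\begin{equation}\label{eq:quotient}
\dim P=\dim F+1+\dim(P/F).
\end{equation}

\begin{lem}[Edges and pages]\label{lem:pages}
Let $P$ be a realization of $G$ and let $F$ be a flat.
\begin{enumerate}
\item If $x\in P\setminus F$ has $u$ neighbors in $F$, then the page of $x$ has more than $u$ points.
\item If $x$ and $y$ lie in different pages, then the points of $P$ on the line $xy$ lie in pairwise different pages, and these pages are collinear in $P/F$. In particular, two pages joined by an edge span a special line of $P/F$.
\end{enumerate}
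\end{lem}

\begin{proof}
A line from $x\notin F$ to a neighbor in $F$ meets $F$ only in that neighbor. So the $u$ lines obtained in this way are distinct, and each has a third point in the page of $x$. These $u$ points differ from each other and from $x$, which proves the first part. For the second part, the line $xy$ misses $F$, since otherwise $y$ would lie in the span of $F$ and $x$. Projection from $F$ therefore maps it bijectively onto a line.
\end{proof}

A graph is \emph{$a$-expanding} if there is an edge between any two disjoint sets of $a$ vertices. For such graphs, one flat with many points determines the dimension almost exactly.

\begin{lem}[Rich flat]\label{lem:rich-flat}
Let $G$ be an $a$-expanding graph of minimum degree at least $4a$, and let $P$ be a realization of $G$. If a flat $F$ contains at least $8a^3$ points of $P$, then $\dim P\leq\dim F+2$.
\end{lem}

\begin{proof}
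We first record a consequence of expansion.

\begin{claim}\label{claim:neighbors}
Let $u\geq1$ be an integer and let $B$ be a set of at least $ua$ vertices. Then fewer than $2a$ vertices outside $B$ have fewer than $u/2$ neighbors in $B$.
\end{claim}

\begin{proof}
Take $u$ disjoint subsets of $B$ of size $a$. For each of them, fewer than $a$ vertices outside $B$ have no neighbor in it. A vertex with fewer than $u/2$ neighbors in $B$ misses more than $u/2$ of these subsets. The claim follows by double counting.
\end{proof}

Call a page over $F$ \emph{large} if it has at least $4a^2$ points, and \emph{small} otherwise. By Lemma~\ref{lem:pages}(1), a point in a small page has fewer than $4a^2$ neighbors in $F$. The claim, with $B=P\cap F$ and $u=8a^2$, shows that the small pages contain fewer than $2a$ points in total.

Let $Q$ and $Q'$ be distinct large pages. By the claim with $B=Q'$ and $u=4a$, some $x\in Q$ has at least $2a$ neighbors in $Q'$. By Lemma~\ref{lem:pages}(2), the lines from $x$ to these neighbors are distinct. So they supply at least $2a$ distinct third points, and one of these lies in a large page. That page differs from $Q$ and $Q'$ and is collinear with them in $P/F$. Hence the large pages project to a set with no ordinary line, which is collinear by the Sylvester--Gallai theorem.

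It follows that some flat $F'\supseteq F$ of dimension at most $\dim F+2$ contains all the large pages. Fewer than $2a$ points of $P$ lie outside $F'$. Suppose that $x$ is such a point. It has fewer than $2a$ neighbors outside $F'$. By Lemma~\ref{lem:pages}(1) applied to $F'$, it also has fewer than $2a$ neighbors in $F'$. This contradicts the minimum degree, so $P\subseteq F'$.
\end{proof}

\section{Graphs of constant dimension}\label{sec:constant}

The goal of this section is the following theorem.

\begin{constantagain}[Constant dimension]
There are absolute constants $c,C>0$ such that, for every $n\geq3$, there is an explicit $n$-vertex graph $G$ with $O(n^{2-c})$ edges and $\SGdim(G)\leq C$.
\end{constantagain}

We first quote the two pseudorandom objects that we need. We then define $\Gamma_n$, prove Theorem~\ref{thm:sampling}, and combine it with Lemma~\ref{lem:rich-flat}.

\subsection{Preliminaries}

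Wigderson and Zuckerman~\cite{WZ} constructed $a$-expanding graphs whose degree is optimal up to a factor $n^{o(1)}$. Ta-Shma, Umans and Zuckerman reduced this factor to a polylogarithmic one.

\begin{thm}[Explicit $a$-expanding graphs~\cite{WZ,TUZ}]\label{thm:expanding}
For all integers $1\leq a\leq n$ there is an explicit $a$-expanding graph on $n$ vertices with maximum degree $(n/a)\log^{O(1)}n$.
\end{thm}

Two-source non-malleable extractors were defined by Cheraghchi and Guruswami~\cite{CG}. It is essential for us that the error be exponentially small, which was achieved by Li. The following is his theorem in the special case where both sources have entropy rate $0.9$.

\begin{thm}[Non-malleable extractors~\cite{Li}]\label{thm:li}
There is a rational constant $0<\kappa\leq1/10$ such that, for all large $\ell$, there is a function
\[
\Ext\colon\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}^{\lceil\kappa\ell\rceil},
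\]
computable in time polynomial in $\ell$, with the following property. Let $X$ and $Y$ be independent, each uniform on a set of at least $2^{0.9\ell}$ strings, and let $f,g\colon\{0,1\}^\ell\to\{0,1\}^\ell$ have no fixed points. Then the pairs
\[
\bigl(\Ext(X,Y),\ \Ext(f(X),g(Y))\bigr)
\qquad\text{and}\qquad
\bigl(U,\ \Ext(f(X),g(Y))\bigr)
\]
have statistical distance at most $2^{-\kappa\ell}$, where $U$ is uniform and independent of $(X,Y)$.
\end{thm}

\subsection{The graph $\Gamma_n$}

Let $n$ be large, and set
\begin{equation}\label{eq:parameters}
\beta=\kappa/20,\qquad \ell=\lceil\log n\rceil,\qquad \rho=2^{-\lceil\beta\ell\rceil}=\Theta(n^{-\beta}).
\end{equation}
Let $V$ be a set of $n$ strings in $\{0,1\}^\ell$. Let $R\subseteq V\times V$ consist of the pairs $(x,y)$ for which the first $\lceil\beta\ell\rceil$ bits of $\Ext(x,y)$ are zero. The graph $\Gamma_n$ has vertex set $V$, and distinct $x,y$ are adjacent if $(x,y)\in R$ or $(y,x)\in R$. This graph is explicit.

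Theorem~\ref{thm:li}, with $X$ and $Y$ uniform on $V$, gives $\bigl||R|/n^2-\rho\bigr|\leq n^{-\kappa}=o(\rho)$. At most $n$ pairs of $R$ lie on the diagonal, so
\begin{equation}\label{eq:edge-count}
\bigl(\tfrac12-o(1)\bigr)\rho n^2\leq|E(\Gamma_n)|\leq(1+o(1))\rho n^2.
\end{equation}
For $x,y\in V$ define
\[
b(x,y)=\frac{\mathbf 1_R(x,y)}{\rho}-1,
\]
and note that $|b(x,y)|\leq1/\rho$. We will use non-malleability in the following form.

\begin{lem}[No approximate symmetries]\label{lem:symmetries}
Let $m\geq1$. Suppose that $M\subseteq V\times V$ contains no pair $(x,x)$, and that every $x\in V$ is the first coordinate of at most $m$ pairs of $M$. Then
\[
\Biggl|\sum_{(x,x')\in M}\ \sum_{(y,y')\in M}b(x,y)\,b(x',y')\Biggr|=O\bigl(m^2\rho^{-2}n^{2-\kappa}\bigr).
\]
\end{lem}

\begin{proof}
Split $M$ into at most $m$ graphs of partial functions. It is enough to show that
\[
\Biggl|\sum_{x\in A}\sum_{y\in B}b(x,y)\,b(f(x),g(y))\Biggr|=O\bigl(\rho^{-2}n^{2-\kappa}\bigr)
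\]
whenever $A,B\subseteq V$ and the maps $f\colon A\to V$ and $g\colon B\to V$ have no fixed points. If $A$ or $B$ has fewer than $2^{0.9\ell}$ elements, the sum is $O(\rho^{-2}n^{1.9})$, which suffices.

Otherwise, extend $f$ and $g$ to $\{0,1\}^\ell$ without fixed points, and let $X$ and $Y$ be independent and uniform on $A$ and $B$. The product $b(X,Y)\,b(f(X),g(Y))$ is a function of the two outputs of $\Ext$, and its absolute value is at most $\rho^{-2}$. Its mean becomes zero if the first output is replaced by an independent uniform string. By Theorem~\ref{thm:li}, its true mean is at most $2\rho^{-2}n^{-\kappa}$ in absolute value. Multiplying by $|A||B|\leq n^2$ finishes the proof.
\end{proof}

\subsection{Sampling ordinary lines}

\begin{samplingagain}[Sampling ordinary lines]
For every $\eta>0$ there is a $k$ such that, for all large $n$, if the vertices of $\Gamma_n$ are placed at distinct points with at most $n^\beta$ on any flat of dimension at most $k$, then at most an $\eta$ fraction of the edges of $\Gamma_n$ span special lines.
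\end{samplingagain}

\begin{proof}
Choose $k\geq2$ large enough for Lemma~\ref{lem:intersections} with $\eps=\beta/2$, and for Lemma~\ref{lem:triples} with $\eta/4$ in place of $\eta$. Let $P$ be the point set and put $m=n^\beta$. Let $\cL$ be the set of secants of $P$, let $Z$ be the set of intersection points of $\cL$, and put $I=I(\cL)$. Since $P$ is not collinear, $P\subseteq Z$. There are at most $n^2$ secants, and a flat of dimension at most $k$ contains at most $m^2$ of them. Lemma~\ref{lem:intersections} gives
\begin{equation}\label{eq:I}
I=O\bigl(m^2n^{2+\beta}\bigr)=O\bigl(n^{2+3\beta}\bigr).
\end{equation}

For $z\in Z$, define
\[
M_z=\{(x,y)\in P\times P:\ x,y,z\text{ are distinct and collinear}\}.
\]
Every line has at most $m$ points of $P$. Hence $M_z$ satisfies the hypothesis of Lemma~\ref{lem:symmetries}, and
\begin{equation}\label{eq:total-M}
\sum_{z\in Z}|M_z|\leq m^2I.
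\end{equation}
We compare two sums, which differ only in how the four points are paired:
\begin{align*}
S_1&=\sum_{z\in Z}\ \sum_{(x,y)\in M_z}\ \sum_{(x',y')\in M_z}b(x,y)\,b(x',y'),\\
S_2&=\sum_{z\in Z}\ \sum_{(x,x')\in M_z}\ \sum_{(y,y')\in M_z}b(x,y)\,b(x',y').
\end{align*}

\begin{claim}\label{claim:switch}
$|S_1-S_2|\leq2\rho^{-2}m^4I$.
\end{claim}

\begin{proof}
Call a term of either sum \emph{degenerate} if its two pairs from $M_z$ span the same secant. Such a term is determined by an incidence between $Z$ and $\cL$ together with four points of $P$ on that secant. So each sum has at most $m^4I$ degenerate terms, and each term has absolute value at most $\rho^{-2}$.

Let $\mathcal Q$ be the set of ordered quadruples $(x,y,x',y')$ of distinct coplanar points of $P$ with no three collinear. In a nondegenerate term of $S_1$, the secants $xy$ and $x'y'$ meet only at $z$, and $z$ is none of the four points. Hence $(x,y,x',y')\in\mathcal Q$. Conversely, for a quadruple in $\mathcal Q$, the secants $xy$ and $x'y'$ meet in exactly one point $z$. This point lies in $Z$ and is none of the four. So the nondegenerate terms of $S_1$ add up to
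\[
\sum_{(x,y,x',y')\in\mathcal Q}b(x,y)\,b(x',y').
\]
The same argument, applied to the secants $xx'$ and $yy'$, gives the same value for the nondegenerate terms of $S_2$.
\end{proof}

The contribution of one point $z$ to $S_2$ is $O(m^2\rho^{-2}n^{2-\kappa})$ in absolute value, by Lemma~\ref{lem:symmetries}. Trivially, it is also at most $\rho^{-2}|M_z|^2$. It is therefore at most the geometric mean of these two bounds, which is $O(m\rho^{-2}n^{1-\kappa/2}|M_z|)$. Using~\eqref{eq:parameters},~\eqref{eq:I} and~\eqref{eq:total-M}, we get
\[
|S_2|=O\bigl(m^3\rho^{-2}n^{1-\kappa/2}I\bigr)=O\bigl(n^{3+8\beta-\kappa/2}\bigr)=O\bigl(n^{3-2\beta}\bigr).
\]
The error in Claim~\ref{claim:switch} is $O(n^{2+9\beta})$, which is smaller because $\beta\leq1/200$. Hence $S_1=O(n^{3-2\beta})$.

Now put $\sigma(z)=\sum_{(x,y)\in M_z}b(x,y)$, so that $S_1=\sum_{z\in Z}\sigma(z)^2$. Since $P\subseteq Z$, the Cauchy--Schwarz inequality gives
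\begin{equation}\label{eq:cs}
\Biggl|\sum_{z\in P}\sigma(z)\Biggr|\leq\sqrt{nS_1}=O\bigl(n^{2-\beta}\bigr).
\end{equation}
Let $T_R$ count the ordered triples $(x,y,z)$ of distinct collinear points of $P$ with $(x,y)\in R$. By the definition of $b$, the sum in~\eqref{eq:cs} equals $T_R/\rho-T(P)$. Lemma~\ref{lem:triples} applies because $\beta<1/3$, and we obtain
\[
T_R\leq\rho\,T(P)+o(\rho n^2)\leq\bigl(\tfrac\eta4+o(1)\bigr)\rho n^2.
\]
At most $T_R$ edges of $\Gamma_n$ span special lines. By~\eqref{eq:edge-count}, this is at most $\eta|E(\Gamma_n)|$ for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:constant}}

For $n$ below any fixed bound we may take the complete graph, so assume that $n$ is large. Put $a=\lfloor n^{\beta/3}/2\rfloor$. Let $G$ be the union of three graphs on $V$: the graph $\Gamma_n$, the $a$-expanding graph of Theorem~\ref{thm:expanding}, and the graph consisting of all edges that meet a fixed set of $4a$ vertices. Then $G$ is explicit and $a$-expanding, and it has minimum degree at least $4a$. Its number of edges is at most
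\[
O(n^{2-\beta})+n^{2-\beta/3}\log^{O(1)}n+4an=O(n^{2-\beta/4}).
\]

Let $k$ be given by Theorem~\ref{thm:sampling} for $\eta=1/2$, and let $P$ be a realization of $G$. Every edge of $\Gamma_n$ spans a special line. So some flat of dimension at most $k$ contains more than $n^\beta\geq8a^3$ points of $P$. Lemma~\ref{lem:rich-flat} now gives $\dim P\leq k+2$. The theorem holds with $c=\beta/4$ and $C=k+2$.\qed

\section{Graphs of every degree}\label{sec:tradeoff}

We turn to the derandomization of~\eqref{eq:random}.

\begin{tradeoffagain}[All degrees]
For all integers $n\geq3$ and $1\leq D\leq n$, there is an explicit $n$-vertex graph $G$ with $nD\log^{O(1)}n$ edges and $\SGdim(G)\leq\log n+1+72\lceil n/D^2\rceil$. If $D\geq\sqrt n$, then $\SGdim(G)\leq\log n+2$.
\end{tradeoffagain}

By~\eqref{eq:quotient}, it suffices to bound the dimension of a suitable flat $F$ and the dimension of $P/F$. The next two lemmas do this. The first is the doubling argument mentioned in the overview.

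\begin{lem}[Vertices of full degree]\label{lem:doubling}
Let $P$ be a realization of an $n$-vertex graph, and let $S$ be a nonempty set of vertices of degree $n-1$. Then $\dim S\leq\log n$.
\end{lem}

\begin{proof}
Let $j=\dim S$ and choose $s_0,\dots,s_j\in S$ spanning the same flat as $S$. Let $F_i$ be the span of $s_1,\dots,s_i$, with $F_0$ empty. We show by induction on $i$ that every page over $F_i$ has at least $2^i$ points. This is clear for $i=0$.

Let $x\in P\setminus F_i$, let $Q$ be its page over $F_i$, and let $y$ be a third point on the line through $x$ and $s_i$. This line meets $F_i$ only in $s_i$, so $y\in Q$. The points $x$ and $s_i$ lie in different pages over $F_{i-1}$. By Lemma~\ref{lem:pages}(2), so do $x$ and $y$. The pages of $x$ and $y$ over $F_{i-1}$ are both contained in $Q$, because the span of $F_{i-1}$ and a point outside $F_i$ meets $F_i$ only in $F_{i-1}$. Hence $|Q|\geq2\cdot2^{i-1}$.

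Since $s_0\notin F_j$, there is at least one page over $F_j$, and so $2^j\leq n$.
\end{proof}

\begin{lem}[Expanding graphs]\label{lem:expanding-dimension}
Every $r$-expanding graph has Sylvester--Gallai dimension at most $72r$.
\end{lem}

\begin{proof}
Let the graph have $N$ vertices. We may assume that $N\geq8r$. Put $\Delta=\lfloor N/(2r)\rfloor$, so that $\Delta\geq4$ and $\Delta\geq N/(4r)$. Fewer than $r$ vertices have degree less than $\Delta$. Indeed, $r$ such vertices and their neighbors would number at most $r\Delta\leq N/2$, leaving at least $r$ other vertices with no edge to them.

Take any realization. Through each vertex of degree less than $\Delta$, draw a line and place $\Delta$ new points on it. The enlarged set has at most $3N/2$ points, and each of its points spans a special line with at least $\Delta$ others. By Theorem~\ref{thm:dsw}, its dimension is at most $18N/\Delta\leq72r$.
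\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Put $a=\lceil n/D\rceil$ and $r=\lceil n/D^2\rceil$. Start with the $a$-expanding graph of Theorem~\ref{thm:expanding}, fix a set $S$ of $D$ vertices, and add all edges that meet $S$. The resulting graph $G$ is explicit and has $nD\log^{O(1)}n$ edges.

Let $P$ be a realization of $G$ and let $F$ be the span of $S$. Lemma~\ref{lem:doubling} gives $\dim F\leq\log n$. By Lemma~\ref{lem:pages}(1), every page over $F$ has more than $D$ points, so any $r$ pages contain at least $a$ points in total. Thus $G$ has an edge between any two disjoint collections of $r$ pages. By Lemma~\ref{lem:pages}(2), the pairs of points of $P/F$ that span special lines form an $r$-expanding graph. Lemma~\ref{lem:expanding-dimension} gives $\dim(P/F)\leq72r$, a bound that is trivial if there are fewer than three pages. The first assertion now follows from~\eqref{eq:quotient}.

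If $D\geq\sqrt n$, then $r=1$ and $P/F$ has no ordinary line. The Sylvester--Gallai theorem gives $\dim(P/F)\leq1$, and hence $\dim P\leq\log n+2$.
\end{proof}

\end{document}
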